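\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Conducting Limit Cycles Among Nonconducting Tori:
A Proof of Coexistence for the Nos\'e-Hoover Oscillator
with a Temperature Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations indicate that the Nos\'e-Hoover oscillator in the temperature field
$T=1+\epsilon\tanh q$ can have conservative tori together with a dissipative limit cycle.
We prove this coexistence for every $0<|\epsilon|<1$ and every sufficiently large thermostat
relaxation time $\tau$. Tori that conduct no heat fill nearly all of Gibbs' measure. They are
linked with stable heat-conducting limit cycles, whose number grows at least in proportion
to $\tau^2$. The proof uses no numerical integration.
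\end{abstract}

\maketitle

\section{Thermostat Background}

The equations of Nos\'e and Hoover \cite{nose,hoover} control temperature with a time-reversible
friction coefficient and preserve Gibbs' canonical distribution. Posch, Hoover, and Vesely found
numerically that a harmonic oscillator controlled in this way has both tori and chaotic
orbits \cite{phv}. Legoll, Luskin, and Moeckel proved that the tori exist when the thermostat is
slow \cite{llm}, and Butler extended their result to other potentials and thermostats \cite{butler}.
These proofs concern equilibrium, where a smooth invariant density rules out attractors.

Posch and Hoover drove thermostated oscillators away from equilibrium by letting the temperature
depend on position \cite{ph}. For the one-thermostat model
\begin{equation}\label{nh}
\{\ \dot q=p\ ;\ \dot p=-q-\zeta p\ ;\ \dot\zeta=[\,p^2-T(q)\,]/\tau^2\ \}\ ,\qquad
T(q)=1+\epsilon\tanh q\ ,
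\end{equation}
Sprott, Hoover, and Hoover computed, at $\tau=1$ and $\epsilon=0.42$, conservative tori
interlinked with a dissipative limit cycle \cite{shh}. They asked how the tori escape dissipation.
A similar mixture had been seen in laser equations \cite{pob}, and Wang and Yang gave
computer-assisted results on tori and horseshoes in a polynomial variant \cite{wy}.

General theory shows that attractors, repellors, and conservative motion coexist in
\emph{generic} reversible maps of suitable open classes \cite{ls,glrt}. Genericity does not decide
the matter for a given equation. We know of no earlier proof that (\ref{nh}) has tori together
with even one attracting cycle.

\section{Heat and Entropy Away from Equilibrium}

The flow (\ref{nh}) is reversed by $R(q,p,\zeta)=(q,-p,-\zeta)$. Its divergence is $-\zeta$, and
\[
H=(q^2+p^2+\tau^2\zeta^2)/2\quad\longrightarrow\quad \dot H=-\zeta T(q)\ .
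\]
The reservoir at $q$ therefore gains heat at the rate $\zeta T$ and entropy at the rate $\zeta$.
On a bounded trajectory the time average $\langle\zeta T\rangle$ vanishes, so
${\cal J}(x)=\langle\,\zeta T\,1_{q>x}\rangle$ is the heat current carried to the right across
$q=x$. Writing $1/T(q)$ as the integral of its derivative gives
\begin{equation}\label{clausius}
\langle\zeta\rangle=-\int{\cal J}(x)\,\frac{T'(x)}{T(x)^2}\,dx\ .
\end{equation}
Thus $\langle\zeta\rangle>0$ means that the current, with this weighting, runs from hot to cold.
By Gibbs' measure we mean the probability measure with density proportional to $e^{-H}$.

\medskip\noindent{\bf Theorem.} {\it Let $0<|\epsilon|<1$. There is a constant $c>0$ such that,
for each $\alpha>0$, the following hold for all sufficiently large $\tau$.

(a) The flow (\ref{nh}) has invariant tori whose union has Gibbs measure at least $1-\alpha$.
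Every trajectory on them has $\langle\zeta\rangle=0$ and ${\cal J}\equiv0$.

(b) It has at least $c\tau^2$ hyperbolic attracting limit cycles. Each has $\langle\zeta\rangle>0$,
and its image under $R$ is a repellor.

(c) Each of these cycles has nonzero linking number with the core of each of these tori.}

\medskip
The substitution $(q,p)\to(-q,-p)$ changes the sign of $\epsilon$, so we fix $0<\epsilon<1$.
Section III proves (a) by adapting the averaging of Reference \cite{llm}. The main work is (b).
Section IV reduces the large-amplitude motion to a map of a cylinder, Section V evaluates that
map near critical damping, and Section VI finds its stable orbits. Throughout,
\[
q=e^u\sin\theta\ ;\quad p=e^u\cos\theta\ ;\quad
\dot u=-\zeta\cos^2\theta\ ;\quad \dot\theta=D\equiv1+\zeta\sin\theta\cos\theta\ .
\]
For $|\zeta|<2$ the angle $\theta$ increases and can replace the time.

\section{Tori Without Heat Transfer}

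We use the reversible twist theorem \cite{moser,sev,bhs} in the following form.
{\it Let $\nu$ be analytic, with $\nu'\ne0$, on a compact interval. Suppose that real-analytic
maps of the corresponding annulus are reversed by $(\varphi,h)\to(-\varphi,h)$ and converge
uniformly, on a fixed complex neighborhood, to $(\varphi,h)\to(\varphi+\nu(h),h)$. Then they
eventually have invariant circles, graphs over $\varphi$, on which they are conjugate to
irrational rotations. The area not covered by these circles tends to zero.}

With $z=\tau\zeta$ the equations become
\[
\frac{du}{d\theta}=-\frac{z\cos^2\theta}{\tau D}\ ;\qquad
\frac{dz}{d\theta}=\frac{e^{2u}\cos^2\theta-T(e^u\sin\theta)}{\tau D}\ .
\]
Because $\tanh$ is odd, $T$ averages to one over $\theta$. The return map $\Pi$ of the half-plane
$\theta=\pi/2$ therefore agrees, up to $O(\tau^{-2})$, with the time-$(1/\tau)$ map of the field
$(-\pi z,\ \pi(e^{2u}-2))$. This field conserves
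\[
h=z^2/2+e^{2u}/2-2u\ .
\]
Its period is unbounded as $h\to\infty$, since the range of $z$ grows while the rate of change of
$z$ is at least $-2\pi$. Its analytic frequency $\nu(h)$ is thus nonconstant, and $\nu'$ has
isolated zeros. Gibbs' measure is proportional to $e^{-h}du\,dz\,d\theta$. Choose finitely many
compact intervals of $h$, above the minimum of $h$ and avoiding those zeros, with total measure
at least $1-\alpha/2$.

Measure the angle $\varphi$ of the averaged motion from $z=0$, so that $R$ acts as
$\varphi\to-\varphi$. On a fixed complex neighborhood of each annulus,
\[
\Pi^{\lfloor\tau\rfloor}(\varphi,h)=(\varphi+\nu(h),h)+O(1/\tau)\ .
\]
The twist theorem gives invariant circles $C$ of this iterate that cover all but $o(1)$ of the area.

Each $C$ crosses $z=0$ at a fixed point of $R$. The minimal sets $C$ and $RC$ then intersect,
so they coincide. The same argument applies to the circle obtained by carrying $C$ to
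$\theta=3\pi/2$. By reversibility the next half-turn carries that circle back to $C$.
Hence $C$ sweeps out an invariant torus, symmetric under $R$. The motion of $(u,z)$ during one
turn is $O(1/\tau)$, so these tori have measure at least $1-\alpha$ for large $\tau$.

The flow on each torus has exactly one invariant probability measure, which must be symmetric
under $R$. It gives no weight to a plane $q=x$. Both $\zeta$ and $\zeta T1_{q>x}$ are odd under
$R$, so their averages vanish on every trajectory. This proves (a).

\section{A Map for the Large-Amplitude Motion}

Large orbits alternate between two stages. In a \emph{burst} the amplitude reaches order $\tau$
while $\zeta$ rises from about $-r$ to about $r$. In the following \emph{slow passage} the
amplitude is tiny and $\zeta$ drifts back. We compose the two stages, as is done for separatrix
maps \cite{chirikov}. Let $\mu=\tau^{-2}$ and
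\[
(Q,P)=(q,p)/\tau=X(\sin\theta,\cos\theta)\ ;\quad X=\rho\sech W\ ;\quad
\zeta=\rho\tanh W\ ;\quad \rho^2=2\mu H\ .
\]
The exact equations are
\begin{equation}\label{exact}
\frac{dW}{d\theta}=\frac{\rho^2\cos^2\theta-\mu T}{\rho D}\ ;\qquad
\frac{dH}{d\theta}=-\frac{\zeta T}{D}\ .
\end{equation}

At $\mu=0$ the motion $\{\dot Q=P\,;\ \dot P=-Q-\zeta P\,;\ \dot\zeta=P^2\}$ runs from the south
pole to the north pole of a sphere $\rho=r$. These spheres were described by Messias and
Reinol \cite{mr}. For $0<r<2$,
\begin{equation}\label{sphere}
\frac{dW}{d\theta}=A(\theta,W)\equiv\frac{r\cos^2\theta}{1+r\tanh W\sin\theta\cos\theta}\ ;
\qquad \omega\equiv\sqrt{1-r^2/4}\ ;\quad \Lambda\equiv\frac{\pi r}{2\omega}\ .
\end{equation}
Near either pole $W$ gains $\Lambda$ per half-turn. Each solution has incoming and outgoing labels
\[
w=\lim_{j\to\infty}[\,W(-j\pi)+j\Lambda\,]\ ;\qquad f(w)=\lim_{j\to\infty}[\,W(j\pi)-j\Lambda\,]\ .
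\]
Since $\partial_WA=O(\sech^2W)$, the limits are approached with error $O(e^{-2j\Lambda})$, also
for $w$ in a narrow complex strip. The function $f$ is analytic, with
$f'=\exp\int\partial_WA\,d\theta>0$. Direct differentiation gives
$d\ln(X^2D)/d\theta=-\zeta/D-\partial_WA$, so that between any two points of a burst
\begin{equation}\label{friction}
\int\zeta\,dt=-\Delta\ln\,(X^2D\,\partial_wW)\ .
\end{equation}

The gradient enters through $G_\tau(w)=\int_{-\infty}^{\infty}\zeta\tanh(\tau Q)\,dt$, taken along
the solution of (\ref{sphere}) with label $w$. To describe it, define
\begin{align*}
\gamma(v)&=r\int_0^{\pi/\omega}\tanh\!\big(e^{v-rt/2}\,\omega^{-1}\sin\omega t\big)\,dt\ ,\\
\Gamma(v)&=\sum_{j\ge0}(-1)^j\gamma(v-j\Lambda)+\sum_{j<0}(-1)^j[\,\gamma(v-j\Lambda)-2\Lambda\,]\ ,\\
S(w)&=\sum_{j\in\mathbb Z}(-1)^j\Big[\int_{j\pi}^{(j+1)\pi}\frac{\zeta}{D}\,d\theta
-2\Lambda\,{\rm sgn}(j+\tfrac12)\Big]\ .
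\end{align*}
In the strip $|{\rm Im}\,v|<1$ we have $\gamma=O(e^v)$ at $-\infty$ and $\gamma-2\Lambda=O(e^{-v})$
at $+\infty$. Thus $\Gamma$ is analytic, and $\Gamma(v)+\Gamma(v+\Lambda)=2\Lambda$. Put
\begin{equation}\label{G}
G(w)=\Gamma(\ell+w)+\Gamma(\ell-f(w))+S(w)\ .
\end{equation}
This is analytic in $(w,\ell)$ and $2\Lambda$-periodic in $\ell$. It depends continuously on $r$,
together with its derivatives.

\medskip\noindent{\bf Lemma 1.} {\it With $\ell=\ln(2r\tau)$, the difference $G_\tau-G$ tends to
zero in $C^1$ as $\tau\to\infty$, uniformly for bounded $w$ and for $r$ in compact subsets
of $(0,2)$.}

\medskip\noindent{\it Proof.} For $j\ge0$ compare the half-turn starting at $\theta=j\pi$ with the
solution of the equations linearized at the north pole that has the same outgoing label. That
solution has $|p|=e^{\ell-f-j\Lambda}$ at $\theta=j\pi$, and contributes
$(-1)^j\gamma(\ell-f-j\Lambda)$. On the half-turn ending at $\theta=-j\pi$, the incoming linear
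solution contributes $(-1)^j\gamma(\ell+w-j\Lambda)$. These contributions sum to the first two
terms of (\ref{G}), up to $o(1)$.

At equal $\theta$ the true and linear values of $q$ have ratio $1+O(e^{-2j\Lambda})$. Because
$q\sech^2q$ is bounded in a sector about the real axis, the true and linear contributions differ
by $O(e^{-2j\Lambda})$, uniformly in $\tau$. For fixed $j$ their difference tends to the
corresponding term of $S$, since $\tanh(\tau Q)\to{\rm sgn}\sin\theta$. Dominated convergence
applies in a complex strip of $w$, and Cauchy's estimate gives the derivative. \qed

\medskip
The map we need acts on the cylinder $({\mathbb R}/2\Lambda{\mathbb Z})\times{\mathbb R}$:
\begin{equation}\label{map}
{\cal M}:\quad\{\ Y^+=Y+K(w)\ ;\ w^+=f(w)-Y^+\ \}\ ,\qquad K=\ln f'-\epsilon G\ .
\end{equation}
Its Jacobian determinant is $f'(w)$. The symmetries $\theta\to\theta+\pi$ and
$(\theta,W)\to(\pi-\theta,-W)$ of (\ref{sphere}), applied to $G_\tau$ and then to its limit, give
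\begin{gather}
f(w+\Lambda)=f(w)+\Lambda\ ;\qquad G(w+\Lambda)=-G(w)\ ;\label{shift}\\
\tilde w\equiv-f(w)-\Lambda\quad\longrightarrow\quad f(\tilde w)=-w-\Lambda\ ;\qquad
K(\tilde w)=-K(w)\ .\label{mirror}
\end{gather}

On the $\zeta$ axis the motion obeys $d\zeta/d\theta=-\mu/D$. For even $N$, let $r_N$ be the value
at $\theta=0$ of the solution that vanishes at $\theta=N\pi/2$. This equation is $\pi$-periodic,
so on a compact subinterval of $(0,2)$ the spacings $r_{N+2}-r_N$ lie between two positive
multiples of $\mu$. Fix such a subinterval. Choose an even integer $n=O(\ln\tau)$ with
$n\Lambda\ge5\ln\tau$ throughout it.

\medskip\noindent{\bf Lemma 2.} {\it Let $r=r_N$ lie in this subinterval and let
$\ell=\ln(2r\tau)$. On the half-plane $\theta\equiv0\pmod{2\pi}$ introduce $(w,Y)$ by
\[
W=w-n\Lambda\ ;\qquad H=r^2\tau^2/2+Y+2w\ .
\]
For a fixed integer $k$, advancing (\ref{nh}) by the angle $(2n+2k+N)\pi$ gives the map
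(\ref{map}) with $2k\Lambda$ added to $w^+$. The error tends to zero in $C^1$ as $\tau\to\infty$,
uniformly in $r$ and on bounded sets of $(w,Y)$.}

\medskip\noindent{\it Proof.} First follow the burst from $\theta=-n\pi$ to $\theta=(n+2k)\pi$.
By (\ref{exact}), $H$ changes by $O(\ln\tau)$, so $\rho=r+O(\mu\ln\tau)$. Also
$\partial\rho/\partial H=O(\mu)$. At fixed $\theta$, the derivatives of
$T(\tau\rho\sech W\sin\theta)$ in $(W,\rho)$ are bounded uniformly in $\tau$, because each
$q^iT^{(i)}(q)$ is bounded. Replacing $\rho$ by $r$ and dropping $\mu T$ thus changes the right
sides of (\ref{exact}) by $O(\mu\ln\tau)$ in $C^1$.

The resulting system is triangular and uniformly $C^2$ in $(W,H)$. Its fundamental matrices are
$O(\ln\tau)$, since $\int|\partial_WA|\,d\theta$ is bounded. By variation of constants, the
replacement changes the solution by $O(\mu\ln^C\tau)$ in $C^1$, for some constant $C$.

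Set $\hat w=f(w)+2k\Lambda$. Up to $o(1)$ in $C^1$, the burst ends at $W=\hat w+n\Lambda$.
Equation (\ref{friction}) gives $\int\zeta\,dt=2(w+\hat w)-\ln f'$, and the omitted tails of
$G_\tau$ are $O(\tau e^{-n\Lambda})$. By Lemma 1 the final energy is
\[
H=r^2\tau^2/2+E\ ,\qquad E=Y^+-2\hat w\ ,
\]
with the same accuracy.

Now follow the slow passage for an angle $N\pi$. It starts with $e^u=O(\tau^{-4})$ and
$\zeta_0=r+\mu E/r+o(\mu)$. Consider first the truncated system in which $p^2-T$ is replaced by
$-1$. Its map $\zeta_0\to\zeta_1$ is increasing, with bounded second derivative, because the field
is $O(\mu)$ and $N=O(1/\mu)$. By reversibility, $\zeta_0\to-\zeta_1$ is an involution fixing $r$.
Hence $\zeta_1=-r+(\zeta_0-r)+O((\zeta_0-r)^2)$.

Integrating $d\ln(e^{2u}D)/d\theta$ along the truncated system gives
\[
2\Delta u=\frac{\zeta_1^2-\zeta_0^2}{2\mu}
-\mu\int_0^{N\pi}\frac{\sin\theta\cos\theta}{D^2}\,d\theta\ .
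\]
The last term has a bounded $\zeta_0$ derivative and vanishes at $\zeta_0=r$ by symmetry.
Therefore $\Delta u=-E+o(1)$ in $C^1$. Since $u$ first falls and then rises, $e^u=O(\tau^{-4})$
throughout.

To undo the truncation, use the variables $(u,\zeta/\mu)$ and the independent variable
$\mu\theta$. The interval is then bounded, and the field has bounded first and second
derivatives. The omitted terms are $O(e^u/\mu)=O(\tau^{-2})$ in $C^1$, so Gronwall's inequality
makes their effect $o(1)$ in $C^1$.

At both ends $|W|=\ln(2\rho\tau)-u+o(1)$. The passage therefore ends at
$W=-(\hat w+n\Lambda+E)$ and $H=r^2\tau^2/2-E$, up to $o(1)$. In the coordinates of the Lemma
this is the point $(\hat w-Y^+,\,Y^+)$. \qed

\section{The Map Near Critical Damping}

We now let $r\uparrow2$, so that $\omega\to0$ and $\Lambda\to\infty$. Most labels $w$ then
describe bursts close to a single orbit of the sphere $r=2$. This orbit leaves the south pole
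along the eigendirection, with $Q\sim e^t$ and $\theta\downarrow\pi/4$ as $t\to-\infty$.

\medskip\noindent{\bf Lemma 3.} {\it On this orbit $Q$ vanishes exactly once. As $t\to+\infty$,
$Q\sim Bte^{-t}$ with $B<0$.}

\medskip\noindent{\it Proof.} With $\xi=\tan(\theta-\pi/4)$ and $\eta=e^{2W}$, equation
(\ref{sphere}) becomes
\[
\frac{d\eta}{d\xi}=\frac{\eta(1+\eta)(1-\xi)^2}{(1+\xi^2)(\xi^2+\eta)}\ .
\]
The expansion $Q=e^t-e^{3t}/8+\cdots$ gives $\eta/\xi\to1$ as $\xi\downarrow0$. The right side is
at most $(1+\eta)(1-\xi)^2$. Hence $\eta(1)\le e^{1/3}-1<1$, which means $W(\pi/2)<0$.

For a lower bound take $\eta_0=[1-(1-\xi)^5]/8$, which lies below $\eta$ for small $\xi$.
The inequality $(1-\xi)^4\le1/(1+4\xi)$ gives $\xi^2/\eta_0\le\frac85\xi(1+4\xi)$. For $0<\xi<1$,
\[
(1-\xi)^2(1+\xi^2)\Big(1+\frac{\xi^2}{\eta_0}\Big)
\le1+\frac{32}5\Big(\frac1{16}+\frac{16}{729}\Big)<\frac85\ .
\]
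Here we used $(1-\xi)^2(1+\xi^2)(1+\xi)^2\le1$, and the maxima of $\xi^2(1-\xi)^2$ and
$\xi^4(1-\xi)^2$. It follows that $\eta'>\frac58(1-\xi)^4=\eta_0'$ at any contact. No first contact
is possible, so $\eta(1)\ge1/8$.

On $\pi/2\le\theta\le\pi$ we have $\sin2\theta\le0$. While $W\ge0$ this gives
$(1-\tanh W)\,dW\le2\cos^2\theta\,d\theta$. Since
\[
\int_0^\infty(1-\tanh W)\,dW=\ln2>\frac\pi4-\frac12=\int_{\pi/2}^{3\pi/4}2\cos^2\theta\,d\theta\ ,
\]
$W$ is finite at $3\pi/4$, and hence up to $\pi$. While $W\le0$ the differential inequality is
reversed. A primitive of $1-\tanh W$ is $\ln[2\eta/(1+\eta)]$, so $W(\pi)\le0$ would force
$\ln(9/2)\ge\pi/2$. This is false, and so $W(\pi)>0$.

The reflection $(\theta,W)\to(2\pi-\theta,-W)$ takes our orbit to the one that enters the north
pole along the eigendirection, at $\theta=7\pi/4$. The reflected orbit has $W(\pi)<0$, so ours
lies strictly above it. Ours therefore also reaches the pole as $\theta\uparrow7\pi/4$, but is not
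the eigendirection orbit. At a critically damped node this means $Q\sim Bte^{-t}$ with $B\ne0$.
The only zero of $Q$ is at $\theta=\pi$, after which $Q<0$. \qed

\medskip
Write $\ell=\lambda\Lambda/\pi$, and for $0<a<\pi$ define
\[
w(a)=-\frac{a\Lambda}{\pi}+\ln\frac{\omega}{2r\sin a}\ ;\qquad F(a)=f(w(a))+\Lambda\ .
\]
Let $K_+(a)=K(w(a))$ and $K_-(a)=K(w(a)+\Lambda)$.

\medskip\noindent{\bf Lemma 4.} {\it There are constants $F_0$ and $F_1>0$ such that, as
$\omega\to0$, uniformly on compact subsets of $0<\lambda<a<\pi$ and for $\sigma=\pm1$,}
\begin{gather*}
F=F_0+O(\omega)\ ;\qquad F'=-\frac{(F_1+o(1))\,\omega}{\sin^2a}\ ;\qquad
f'(w(a))=\frac{(F_1+o(1))\,\omega^2}{\sin^2a}\ ;\\
\frac\pi\Lambda K_\sigma\to4\sigma\epsilon\lambda\ ;\qquad
K_\sigma'(a)\to\kappa_\sigma(a)\equiv-2(1+\sigma\epsilon)\cot a+2\sigma\epsilon\cot(a-\lambda)\ .
\end{gather*}

\noindent{\it Proof.} For $r$ near $2$, both eigenvalues at a pole are near $+1$ or both are near
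$-1$. There are no resonances, so Poincar\'e's theorem \cite{arnold} linearizes the flow at each
pole, analytically in $(Q,P,r)$. Consider the orbit whose incoming linear solution is
\[
Q=e^{rt/2}(\cos\omega t+\beta\,\omega^{-1}\sin\omega t)\ ,\qquad\beta=\omega\cot a\ .
\]
This solution vanishes at $t=-a/\omega$, with $P=\omega e^{-a\Lambda/\pi}/\sin a$. Placing that
zero at $\theta=0$ gives the label $w(a)$. Call a function \emph{regular} if it is analytic in
$(\beta,r)$ near $(0,2)$. A regular function is constant up to $O(\omega)$, and its $a$ derivative
is $O(\omega)$.

The outgoing linear solution is $e^{-rt/2}(B_0\cos\omega t+B\omega^{-1}\sin\omega t)$. Its
coefficients are regular, and $B<0$ by Lemma 3. It has a zero at the regular time
$t_1=-\omega^{-1}\arctan(\omega B_0/B)$. By Lemma 3 its next zero corresponds to $\theta=2\pi$.
Therefore $F=\ln(2r/|P(t_1)|)$, which is regular.

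Both $\beta$ and $F$ are coordinates on sections transverse to the flow, so
$\partial_\beta F\ne0$ at $(0,2)$. The chain rule gives
\begin{equation}\label{fprime}
f'(w(a))=\frac{\omega^2\,\partial_\beta F}{(r/2+\beta)\sin^2a}\ .
\end{equation}
Since $f'>0$, this proves the first three formulas.

Next we evaluate $S$. By (\ref{friction}) its $j$th integral is $\Phi_{j+1}-\Phi_j$, where
$\Phi_j=-\ln(X^2\partial_wW)$ at $\theta=j\pi$. For $\theta\le0$ and $\theta\ge2\pi$, the amplitude
$X$ is exponentially small in $1/\omega$ and falls geometrically from one half-turn to the next.
There $A$ differs from its value at the pole by $O(\omega^{-C}X^2)$, with two $W$ derivatives.
Apart from summable, exponentially small errors in $C^1$,
\[
\Phi_j=-2\ln2r-2(w+j\Lambda)\quad(j\le0)\ ;\qquad
\Phi_j=-2\ln2r+2(f+j\Lambda)-\ln f'\quad(j\ge2)\ .
\]
The crossing of $\theta=\pi$ is transverse. So $X(\pi)$ is regular, as is
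$\partial_wW(\pi)/f'=\partial_\beta W(\pi)/\partial_\beta F$, and both are positive. Thus
$\Phi_1+\ln f'$ is regular. Only $j=0$ and $j=1$ contribute to $S$, and they give
$2\Phi_1-\Phi_0-\Phi_2$. Using $\Gamma(\ell-f)=2\Lambda-\Gamma(\ell-F)$, we find
\begin{equation}\label{Gbulk}
G(w(a))=\Gamma(\ell+w)+2w-\Gamma(\ell-F)-\ln f'+\mbox{regular}\ ,
\end{equation}
again up to exponentially small errors.

It remains to evaluate $\Gamma$. Let $v=\phi\Lambda/\pi+O(|\ln\omega|)$, with $\phi$ in a compact
subset of $(0,\pi)$. Then $\Gamma(v)-\gamma(v)$ and its derivative are exponentially small.
The function $q(t)=e^{v-rt/2}\omega^{-1}\sin\omega t$ falls through $1$ at a time
$t_c=2v/r+O(|\ln\omega|)$, and $\gamma(v)=2v+O(|\ln\omega|)$.

In $\gamma'=r\int q\sech^2q\,dt$, the range $|t-t_c|>\omega^{-1/4}$ contributes less than any power
of $\omega$. In the remaining range $\dot q/q=-r/2+\omega\cot\phi+o(\omega)$. Changing variables
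to $q$, and using $r=2+O(\omega^2)$, gives $\gamma'=2+2\omega\cot\phi+o(\omega)$. Together with
$\Gamma(v)=2\Lambda-\Gamma(v+\Lambda)$ this yields
\[
\Gamma(v)=\pm2v+O(|\ln\omega|)\ ;\qquad\Gamma'(v)=\pm(2+2\omega\cot\phi)+o(\omega)
\qquad(0<\pm\phi<\pi)\ .
\]

In (\ref{Gbulk}) the two phases are $\lambda-a<0$ and $\lambda>0$, and
$w'(a)=-1/\omega+O(1)$. Consequently
\[
G=-4\ell+O(|\ln\omega|)\ ;\qquad dG/da=2\cot a-2\cot(a-\lambda)+o(1)\ .
\]
By (\ref{shift}), $K_\sigma=\ln f'-\sigma\epsilon\,G(w(a))$. With (\ref{fprime}) this gives the
last two formulas. \qed

\section{Stable Limit Cycles With Heat Transfer}

The bursts of Lemma 4 contract area strongly, and their mirror images (\ref{mirror}) expand it.
We alternate the two kinds to construct a saddle with negative multipliers. We then show that it
cannot remain such a saddle as $\lambda$ varies. Forcing stable orbits by continuation is an idea
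of Yorke and Alligood \cite{ya}.

\medskip\noindent{\bf Lemma 5.} {\it For some $r\in(0,2)$ and some $\ell$, the iterate ${\cal M}^8$
has a hyperbolic sink or source.}

\medskip\noindent{\it Proof.} {\it The orbit equations.}
Take four pairs of bursts, indexed by $j$ modulo $4$, with $(s_1,s_2,s_3,s_4)=(0,1,0,1)$ and
$\sigma_j=(-1)^{s_j}$. The $j$th pair consists of the two points
\begin{align*}
w&=-F(b_j)-s_j\Lambda\ , & Y&=Y_j\equiv F(a_{j-1})+F(b_j)\ ;\\
w&=w(a_j)+s_j\Lambda\ , & Y&=Y_j^*\equiv-w(a_j)-w(b_j)-\Lambda\ .
\end{align*}
The first label is the mirror image of $w(b_j)+s_j\Lambda$. By (\ref{shift}) and (\ref{mirror}),
these eight points satisfy the $w$ equation of (\ref{map}) modulo $2\Lambda$. They form a periodic
orbit when
\begin{equation}\label{orbit}
Y_j^*=Y_j-K_{\sigma_j}(b_j)\ ;\qquad K_{\sigma_j}(a_j)-K_{\sigma_j}(b_j)=Y_{j+1}-Y_j\ .
\end{equation}
Multiply the first equation by $\pi/\Lambda$. By Lemma 4, the eight equations converge in $C^1$,
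as $\omega\to0$, to the uncoupled system
\begin{equation}\label{limit}
a_j+b_j=2m_{\sigma_j}\ ;\qquad C_{\sigma_j}(x_j)=0\ ,
\end{equation}
where
\[
x_j=\frac{a_j-b_j}2\ ;\qquad m_\sigma=\frac\pi2-2\sigma\epsilon\lambda\ ;\qquad
C_\sigma(x)=\int_{m_\sigma-x}^{m_\sigma+x}\kappa_\sigma(a)\,da\ .
\]

{\it The multipliers.}
Let $M$ be the derivative of ${\cal M}^8$ at a solution of (\ref{orbit}), and put
$c_j=\kappa_{\sigma_j}(a_j)+\kappa_{\sigma_j}(b_j)$. Using $(b_j,Y_j)$ as coordinates before the
$j$th pair, linearization gives
\begin{align*}
da_j&=-(1+O(\omega))\,db_j+O(\omega)\,dY_j\ ,\\
dY_{j+1}&=-(c_j+o(1))\,db_j+(1+O(\omega))\,dY_j\ ,\\
F'(b_{j+1})\,db_{j+1}&=dY_{j+1}-F'(a_j)\,da_j\ .
\end{align*}
In the variables $(db,\ dY/\sqrt\omega\,)$, the matrix of this pair is
$|F'(b_{j+1})|^{-1}[\,{\rm diag}(c_j,0)+o(1)\,]$. Together with the Jacobian of (\ref{map}) this
shows that
\begin{equation}\label{trace}
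\tr M=\frac{c_1c_2c_3c_4+o(1)}{\prod_j|F'(b_j)|}\ ;\qquad
\det M=\prod_j\frac{\sin^2b_j}{\sin^2a_j}+o(1)\ .
\end{equation}
The denominator of the trace is $O(\omega^4)$. At a solution of (\ref{limit}),
$c_j=C'_{\sigma_j}(x_j)$.

{\it The limiting solutions.}
Take $0<\lambda<\pi/(2+4\epsilon)$, so that both $m_\pm$ lie in $(\lambda,\pi)$. We have
\begin{align*}
C_+'(0)/4&=\epsilon\tan((1+2\epsilon)\lambda)-(1+\epsilon)\tan(2\epsilon\lambda)\ ,\\
C_-'(0)/4&=(1-\epsilon)\tan(2\epsilon\lambda)-\epsilon\tan((1-2\epsilon)\lambda)\ .
\end{align*}
The first expression is $-\epsilon\lambda+O(\lambda^3)$ near zero and tends to $+\infty$ at the
other end. Being analytic, it changes from negative to positive at some $\lambda_*$. There
\[
\frac{C_-'(0)}{4\epsilon}=\frac{1-\epsilon}{1+\epsilon}\tan((1+2\epsilon)\lambda_*)
-\tan((1-2\epsilon)\lambda_*)>0\ .
\]
The inequality is immediate for $\frac12\le\epsilon<1$. For $\epsilon<\frac12$ it holds because
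$(\tan x)/x$ increases and $(1+2\epsilon)/(1-2\epsilon)>(1+\epsilon)/(1-\epsilon)$.

Write $m=m_+$ and $d=m-\lambda$, so that $0<d<m<\pi/2$. For $|x|<d$,
\[
\tfrac12(\sin^2m-\sin^2x)\,C_+'(x)
=\epsilon\sin2d\;\frac{\sin^2m-\sin^2x}{\sin^2d-\sin^2x}-(1+\epsilon)\sin2m\ .
\]
The right side increases strictly with $|x|$. So $C_+'$ changes sign at most once for $x>0$, and
at $\lambda_*$ it is positive for $x\ne0$.

We can now choose a small $x_0>0$, and then $\lambda_0<\lambda_*<\lambda_1$ close together, with
these properties. Throughout $[\lambda_0,\lambda_1]$ we have $C_+(x_0)>0$, and $C_-'>0$ on
$[-x_0,x_0]$. Moreover $C_+'(0)<0$ at $\lambda_0$ and $C_+'(0)>0$ at $\lambda_1$. Consider the box
\[
|x_j|\le x_0\ ;\qquad|a_j+b_j-2m_{\sigma_j}|\le x_0\qquad(j=1,\dots,4)\ ,
\]
with $x_0$ small enough for Lemma 4 to apply. The functions $C_\pm$ are odd. Hence (\ref{limit})
has no solution on the boundary of the box for any $\lambda\in[\lambda_0,\lambda_1]$.

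At $\lambda_1$ the only solution has all $x_j=0$, and all $c_j>0$. At $\lambda_0$ the function
$C_+$ has a zero $x_*\in(0,x_0)$ with $C_+'(x_*)>0$. The solution $(x_1,x_2,x_3,x_4)=(x_*,0,0,0)$
is nondegenerate, and the signs of its $c_j$ are $(+,+,-,+)$. Its limiting determinant differs
from one, because $a_1\ne b_1$ and $a_1+b_1<\pi$.

{\it Continuation.}
Fix $\omega$ small enough, and set $\Delta=1-\tr M+\det M$. The $C^1$ convergence, the implicit
function theorem, and (\ref{trace}) give three facts about (\ref{orbit}):
\begin{itemize}
\item no solution lies on the boundary of the box for $\lambda_0\le\lambda\le\lambda_1$;
\item at $\lambda_0$ some solution in the box has $\Delta>0$ and $\det M\ne1$;
\item at $\lambda_1$ every solution in the box has $\Delta<0$.
\end{itemize}
Continue the solution from $\lambda_0$. While $\Delta>0$ it has no multiplier equal to one, so it
depends analytically on $\lambda$. It cannot leave the box. If $\Delta$ stayed bounded away from
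zero, compactness would continue the solution to $\lambda_1$, contradicting the third fact.

So $\Delta$ takes arbitrarily small positive values. Since $\det M>0$, we have
$|\tr M|<1+\det M$ on an open interval of $\lambda$. The analytic function $\det M$ is not
identically one, so it differs from one somewhere in that interval. There both multipliers lie
inside the unit circle, or both lie outside. \qed

\medskip
We can now prove (b). The sink or source persists when $r$ varies in a small interval and
$\ell/2\Lambda$ varies in a small arc modulo one. It also persists under sufficiently small $C^1$
perturbations, uniformly on compact parts of this set. For the flow (\ref{nh}),
\[
\frac{\ell}{2\Lambda}=\frac{\ln(2r\tau)}{2\Lambda(r)}\ .
\]
Because $\Lambda'>0$, the $r$ derivative of this quantity is negative and of order $\ln\tau$.
The admissible values of $r$ thus contain a union of intervals, each of length of order
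$1/\ln\tau$, whose total length is bounded below. The $r_N$ have spacing of order $\tau^{-2}$.
For every large $\tau$, at least $c\tau^2$ of them are admissible.

For each admissible $r_N$ apply Lemma 2 eight times. Choose the integers $k_1,\dots,k_8$, the same
for all $N$, so that the orbit closes on the real $w$ line. The result is a hyperbolic attracting
or repelling cycle of (\ref{nh}). If it repels, replace it by its image under $R$, which attracts.
The product of its two nontrivial multipliers is $\exp(-\oint\zeta\,dt)<1$. Hence
$\langle\zeta\rangle>0$, and the cycle conducts heat by (\ref{clausius}).

Each slow passage crosses the disk $\{\zeta=0\,;\ q^2+p^2\le2\}$ once, downward. Bursts cross
$\zeta=0$ only at amplitudes near $r\tau$, far outside the disk. The advance of $\theta$ per
crossing of the disk is therefore $(2n+N+\frac14\sum k_i)\pi$. This number is unchanged by $R$ and
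differs for different $N$. The cycles are distinct, which proves (b).

The boundary of the disk is a core of every solid torus bounded by a torus of Section III.
Those solid tori are invariant and stay bounded as $\tau\to\infty$, so the cycles lie outside them.
All crossings of the disk have the same direction, so the linking numbers are nonzero.
This proves (c). \qed

\section{Conclusions and Recommendations}

For a slow thermostat, conducting and nonconducting motion coexist in every field
$T=1+\epsilon\tanh q$ with $0<|\epsilon|<1$, however weak the gradient. Both kinds of motion occupy
positive volume. The tori avoid dissipation because each is its own time reverse and carries only
one stationary measure. Each limit cycle differs from its time reverse, and that allows it to
produce entropy. The number of distinct conducting steady states is unbounded as $\tau$ grows.

The theorem is asymptotic. Its threshold in $\tau$ depends on $\epsilon$, and we have not estimated
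it. The particular orbits computed at $\tau=1$ in Reference \cite{shh} are not covered, nor are the
strange attractors and two-thermostat models studied there. The cycles found here have amplitudes
of order $\tau$, far out in the tail of Gibbs' distribution.

The map (\ref{map}) is a natural starting point for further work. A generically unfolded homoclinic
tangency in it could lead to strange attractors, or to infinitely many stable cycles at a single
value of $\tau$. It would also be useful to know whether conducting cycles occur at thermal
amplitudes, in the narrow gaps between the tori.

\end{document}
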